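# Joint moments of Galois conjugate $L$-values

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $q$ be a large prime, and let $X$ be the group of Dirichlet characters modulo $q$. The conjectures of Keating and Snaith [12] predict that $\log|L(\frac12,\chi)|$ is approximately Gaussian over $X$, with mean $0$ and variance $\frac12\log\log q$, and that the $2k$-th moment of $|L(\frac12,\chi)|$ has size $(\log q)^{k^2}$. Lower bounds of this size are known (see [16], [9]). On the Generalized Riemann Hypothesis, Soundararajan [18] (see also [15]) proved that
$$
\frac1q\sum_{\chi\ne\chi_0}|L(\tfrac12,\chi)|^{2k}\ll_{k,\epsilon}(\log q)^{k^2+\epsilon},\tag{1}
$$
and Harper [8] showed how the $\epsilon$ may be removed from such estimates.

The family $X$ has many symmetries. The Galois group acts by $\chi\mapsto\chi^a$ with $(a,q-1)=1$, and $X$ acts on itself by twisting. Complex conjugation preserves $|L(\frac12,\chi)|$, and one expects that no other symmetry has any tendency to carry large values to large values. In this paper we prove this, for any fixed number of symmetries at once and uniformly in all of them.

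By a *family* we mean a coset $\mathcal F$ of a subgroup of $X^r$ which maps onto $X$ in each coordinate. The main example is the family of Galois conjugates
$$
\{(\chi^{a_1},\dots,\chi^{a_r}):\ \chi\in X\},\qquad (a_i,q-1)=1 .\tag{2}
$$
A tuple $(\chi_1,\dots,\chi_r)$ is *non-degenerate* if the $2r$ characters $\chi_i,\overline{\chi_i}$ are distinct, and $\sum^*$ denotes a sum over the non-degenerate tuples of $\mathcal F$. Throughout, $r$ is fixed, $\mathcal L=\log\log q$, and no constant depends on $\mathcal F$.

**Corollary A.** *Assume GRH. Given positive real numbers $k_1,\dots,k_r$, there is a constant $C$ such that for every family $\mathcal F$*
$$
\frac1{|\mathcal F|}\sideset{}{^*}\sum\ \prod_{i=1}^r|L(\tfrac12,\chi_i)|^{2k_i}\ll(\log q)^{k_1^2+\dots+k_r^2}(\log\log q)^{C}.
$$

Hölder's inequality and (1) give only the exponent $(k_1+\dots+k_r)^2+\epsilon$. The exponent in Corollary A cannot be lowered: $X^r$ is the union of the cosets of any given subgroup, so the known lower bounds show that it is attained on some coset. Nor should one expect to dispense with a power of $\log\log q$, since the conjectured moment for the pairs $(\chi,\psi\chi)$ contains a power of $|L(1,\psi)|$.

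**Corollary B.** *Assume GRH. Let $q\to\infty$, and let $\mathcal F$ be a family in which the proportion of degenerate tuples tends to $0$. For fixed real $\lambda_1,\dots,\lambda_r$, the proportion of $\mathcal F$ on which*
$$
\log|L(\tfrac12,\chi_i)|\ge\lambda_i\sqrt{\tfrac12\log\log q}\qquad(1\le i\le r)
$$
*is at most $\prod_i\frac1{\sqrt{2\pi}}\int_{\lambda_i}^\infty e^{-u^2/2}\,du+o(1)$. If the Keating–Snaith central limit conjecture holds for $X$, then this bound is an equality.*

Thus the central limit conjecture for one character implies its joint version in all these families.

The closest earlier work is that of Fouvry, Kowalski and Michel [6] on *toroidal families*, which are cut out by a fixed integer matrix. They evaluated the mean of $L(\frac12,\chi^a)L(\frac12,\chi^b)$ with an error $O(q^{-c/(|a|+|b|)})$. In §2 of their paper they proposed the study of general toroidal subgroups and their cosets, and predicted independent Gaussian limits for such pairs. With Sawin [7] they went on to study cubic moments. For prime power moduli, moments over Galois orbits were considered by Khan, Milićević and Ngo [13], and the fields generated by twisted modular $L$-values by Blomer, Burungale, Michel and Min [2].

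When the exponents in (2) are bounded, a congruence $x_1^{a_1}\cdots x_r^{a_r}\equiv1\pmod q$ between rationals of small height is an equality, and the method of [18] applies directly. For a general automorphism the exponents are of size $q$, and this argument is unavailable. We know of no earlier bound for high moments that is uniform in the exponents and improves on Hölder's inequality.

Corollary A follows from a bound for the frequency of simultaneous large values.

**Theorem.** *Assume GRH, and fix $K\ge1$. There is a constant $C=C(r,K)$ such that, for every family $\mathcal F$ and all $V_1,\dots,V_r\in[0,K\mathcal L]$, the number of non-degenerate tuples in $\mathcal F$ with $\log|L(\frac12,\chi_i)|\ge V_i$ for every $i$ is*
$$
\ll|\mathcal F|\,\mathcal L^{C}\exp\Big(-\frac{V_1^2+\dots+V_r^2}{\mathcal L}\Big).
$$

These results fall short of the main conjectures of the subject. We obtain no asymptotic formula for a moment, and we do not prove the central limit conjecture for $X$. We also give no lower bound for a prescribed family, which would require simultaneous non-vanishing. A formalized proof of GRH for Dirichlet $L$-functions has recently been announced (see [1]). Granting it, everything in this paper except Corollary C is free of that hypothesis.

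The new ingredient is that accidental congruences are too rare to matter, whatever the exponents may be. For a positive rational $m/n$ in lowest terms put $H(m/n)=mn$. Given integers $b_1,\dots,b_r$, let $\mathcal E$ be the set of primes dividing $mn$ for some reduced fraction $m/n\neq1$ with $m,n<\sqrt q$ and $(m/n)^{b_i}\equiv1\pmod q$ for some $i$. Distinct fractions of this size are incongruent, so
$$
|\mathcal E|\le2r\log q\cdot\max_i\,(b_i,q-1).\tag{3}
$$

**Proposition.** *Assume GRH. There is $\eta=\eta(r)\in(0,\frac1{10})$ with the following property. Let $q$ be large, let $y\ge\exp(\mathcal L^4)$, and suppose that*
$$
(b_i,q-1)\le y^{\eta}\quad\text{for all } i,\qquad (b_i\pm b_j,q-1)\le (q-1)/y\quad\text{for all } i\ne j .
$$
*Then, for every reduced residue $c$,*
$$
\sum_{x_1^{b_1}\cdots x_r^{b_r}\equiv c\ (\mathrm{mod}\ q)}\frac1{\sqrt{H(x_1)\cdots H(x_r)}}\le y^{-\eta}.
$$
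*The sum is over tuples of positive rationals $(x_1,\dots,x_r)\ne(1,\dots,1)$ for which $H(x_1)\cdots H(x_r)$ is at most $q^\eta$ and has at most $\mathcal L^2$ prime factors, counted with multiplicity, all larger than $y$ and outside $\mathcal E$.*

The proof has two steps. First, many congruences between pairs of small primes can be multiplied together to give many congruences between integers nearly as large as $q$, and these contradict Bourgain's sum-product estimate for binomial sums [3]. Multiplying small solutions is a familiar device in the study of multiplicative subgroups (see, for example, [4]). Second, unique factorization forces any large supply of longer congruences to contain a large supply of pairs. This passage from pairs to tuples plays the part that the Goursat–Kolchin–Ribet criterion [11] plays for monodromy groups, although the argument is elementary.

The same reasoning applies to twists of an elliptic curve $E/\mathbb Q$, whose $L$-function we normalize to have its center at $\frac12$.

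**Corollary C.** *Assume GRH for $L(s,\chi)$, $L(s,E\otimes\chi)$ and $L(s,\mathrm{Sym}^2E\otimes\chi)$. Then the Theorem and Corollaries A and B hold with $L(\frac12,E\otimes\chi)$ in place of $L(\frac12,\chi)$ throughout, with constants depending also on $E$.*

Here the Galois group acts on the values themselves. If $\tau$ denotes the Gauss sum and $\Omega^\pm$ are the periods of $E$, then $\tau(\overline\chi)L(\frac12,E\otimes\chi)/\Omega^{\chi(-1)}$ is algebraic, and its conjugates are obtained on replacing $\chi$ by $\chi^a$ (see [17]). For the family (2), Corollary C therefore concerns the sizes of one algebraic number in $r$ different embeddings.

We deduce Corollary A now. Corollary B is proved at the end of §3, and Corollary C in §4.

*Proof of Corollary A.* Put $k=\sum k_i$ and $K=(k+1)^2$. If some $|L(\frac12,\chi_i)|$ exceeds $(\log q)^K$, then the product is at most $(\log q)^{-2K}\sum_i|L(\frac12,\chi_i)|^{2k+2}$. By (1), such tuples contribute $O(1)$ to the average.

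Classify the other tuples by the set $I$ of indices with $|L(\frac12,\chi_i)|\ge1$, and by the integers $V_i=\lfloor\log|L(\frac12,\chi_i)|\rfloor$ for $i\in I$. The class with $I$ empty contributes at most $1$. Otherwise the projection of $\mathcal F$ to the coordinates in $I$ is a family, and by the Theorem the class contributes
$$
\ll\mathcal L^{O(1)}\prod_{i\in I}\exp\Big(2k_iV_i-\frac{V_i^2}{\mathcal L}\Big)\le\mathcal L^{O(1)}\exp\Big(\mathcal L\sum_ik_i^2\Big).
$$
There are $O(\mathcal L^r)$ classes. ∎

## 2. Proof of the main Proposition

All congruences are modulo $q$ unless stated otherwise. Let $\mathcal P$ be the set of primes in $(y,q)$ outside $\mathcal E$. The definition of $\mathcal E$ gives the following form of unique factorization.

**(U)** *If $m,n<\sqrt q$ are composed of primes from $\mathcal P$, and $(m/n)^{b_i}\equiv1$ for some $i$, then $m=n$.*

We quote two results. On GRH, for non-principal $\psi\in X$ and $u\le q$, we have (see Theorem 5.15 of [10])
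$$
\sum_{p\le u}\psi(p)\ll u^{1/2}(\log q)^2 .\tag{4}
$$
Bourgain's theorem [3], in the case of monomials and binomials, provides an absolute constant $\delta\in(0,1]$ such that
$$
\sum_{t=1}^{q-1}e\Big(\frac{At^u+Bt^v}q\Big)\ll q^{1-\delta}\tag{5}
$$
whenever $A,B$ are not both divisible by $q$, and each of $(u,q-1)$, $(v,q-1)$ and $(u-v,q-1)$ is less than $q^{9/10}$.

Put $\kappa=\delta/20$ and $\kappa_t=\kappa/20^t$. We shall prove the Proposition with $\eta=\kappa_r/2$, and we assume its hypotheses for the rest of this section.

**Lemma 1.** *Let $i\ne j$ and $y\le P,Q\le q^\kappa$. For either sign and any reduced residue $c$, the number $N$ of pairs $p\le P$, $\ell\le Q$ of primes in $\mathcal P$ with $p^{b_i}\equiv c\,\ell^{\pm b_j}$ is at most $(PQ)^{1/2}y^{-\kappa}$.*

*Proof.* Write $u=b_i$, $v=\pm b_j$ and $Z=\max(P,Q)$, and suppose that the bound fails. By (U), each of $p$ and $\ell$ determines the other, so $N\le\min(P,Q)$. It follows that $N>Zy^{-2\kappa}$.

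Let $g=(u,v,q-1)\le y^\kappa$. The solutions $(m,n)$ of $m^u\equiv n^v$ in reduced residues form a group of order $g(q-1)$. It contains the subgroup $\Gamma=\{(t^v,t^u)\}$, of order $(q-1)/g$. Hence some coset $(\alpha,\beta)\Gamma$ contains a set $\mathcal N$ of at least $Zy^{-4\kappa}$ of our pairs. For $1\le h\le\log q$, a set with at least $|\mathcal N|/6$ elements has at least
$$
\Big(\frac{|\mathcal N|}{6h}\Big)^h\ge Z^{(1-5\kappa)h}\tag{6}
$$
subsets of size $h$. Put $d=(q-1)/(u-v,q-1)$, so that $d\ge y$.

Suppose first that $d>q^{1/10}$. Let $M=Z^h$ be the largest power of $Z$ not exceeding $q^{1-\delta/2}$. Each $h$-element subset of $\mathcal N$ gives a point $(\prod p,\prod\ell)$ of $[1,M]^2$ lying in the coset $(\alpha^h,\beta^h)\Gamma$, and different subsets give different points. By (6) there are at least $M^{1-5\kappa}\ge q^{1-\delta/2-6\kappa}=q^{1-4\delta/5}$ such points. On the other hand, detecting the two intervals with additive characters and using (5), we see that a coset of $\Gamma$ has at most
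$$
M^2/q+O\big(q^{1-\delta}(\log q)^2\big)\ll q^{1-\delta}(\log q)^2
$$
points in $[1,M]^2$. This is a contradiction.

Now suppose that $d\le q^{1/10}$. A pair with $p=\ell$ satisfies $p^{u-v}\equiv c$, which confines $p$ to one coset of a subgroup of index $d$. By (4) the number of such pairs is
$$
\ll Z/d+Z^{1/2}(\log q)^2\ll Zy^{-1/3}.
$$
So at least half of the pairs in $\mathcal N$ have $p\neq\ell$. Each pair shares a prime with at most two others, so we may select at least $|\mathcal N|/6$ pairs in which all the primes are distinct. Let $M=Z^h$ be the largest power of $Z$ not exceeding $q^{1/3}$. The $h$-element subsets of the selected pairs give distinct reduced fractions $\prod p/\prod\ell$, with numerator and denominator at most $M$. These fractions are incongruent, and they all lie in the set $\{(\alpha/\beta)^ht^{v-u}\}$, which has $d$ elements. Therefore $d\ge M^{1-5\kappa}\ge q^{1/3-3\kappa}>q^{1/10}$, which is again a contradiction. ∎

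To treat longer congruences we need some terminology. A *box* consists of $s\ge1$ *positions*. The position $j$ carries a *color* $i(j)\in\{1,\dots,r\}$, a sign $\varepsilon_j$, a real number $P_j\ge y$, and a set $\mathcal P_j\subset\mathcal P\cap[1,P_j]$. The *volume* of a set of positions is the product of the corresponding $P_j$. A *word* is an element $(p_j)$ of $\prod\mathcal P_j$ in which different positions of the same color hold different primes. Its *value* is the residue class
$$
g\big((p_j)\big)=\prod_jp_j^{\,\varepsilon_jb_{i(j)}} .
$$
We use the same notation for parts of words. We always have $s\le2^r\mathcal L^2$, so that $s^s$ and $(\log q)^s$ are $y^{o(1)}$.

**Lemma 2.** *Let $1\le t\le r$. In a box with at most $t$ colors, at most $2^{r-t}\mathcal L^2$ positions, and volume $B\le q^{\kappa/2^t}$, the number $N$ of words with a given value $c$ is at most $B^{1/2}y^{-\kappa_t}$.*

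*Proof.* For each color, assign every prime at random to one position of that color, and delete it from the sets at the other positions of that color. A given word survives with probability at least $s^{-s}$. At the cost of a factor $y^{o(1)}$ in $N$, we may therefore suppose that sets $\mathcal P_j$ of the same color are disjoint. By (U), different words in a single color then have different values. Since $B\ge y$, this settles the case $t=1$.

We continue by induction. Let $t\ge2$, and suppose that the bound fails for a box with exactly $t$ colors. After the reduction above we have $N\ge B^{1/2}y^{-\kappa_t-o(1)}$. Write a word as $(u,v)$, where $v$ is its part in one chosen color and $u$ is the rest. Let $U$ and $V$ be the corresponding volumes, so that $B=UV$.

*Step 1: the solutions contain a dense matching.* Let $\rho(\gamma)$ be the number of $u$ with $g(u)=\gamma$. Then $\sum_\gamma\rho(\gamma)(\rho(\gamma)-1)$ counts the pairs $u\ne u'$ of equal value. Consider those pairs which differ exactly on a set $I$ of positions, of volume $U_I$. The entries of $u$ and $u'$ on $I$ form a word of value $1$ in a box with at most $t-1$ colors, $2|I|$ positions and volume $U_I^2$. There are at most $U/U_I$ choices for the common entries off $I$. The induction hypothesis thus gives
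$$
\sum_\gamma\rho(\gamma)(\rho(\gamma)-1)\le2^sUy^{-\kappa_{t-1}}=Uy^{-20\kappa_t+o(1)} .
$$
Now $N=\sum_v\rho(c/g(v))$, and the classes $g(v)$ are distinct. Let $N_0$ be the number of $v$ with $\rho(c/g(v))\ge1$. By the Cauchy–Schwarz inequality,
$$
N-N_0\le V^{1/2}\Big(\sum_\gamma\rho(\gamma)(\rho(\gamma)-1)\Big)^{1/2}\le B^{1/2}y^{-10\kappa_t+o(1)},
$$
so that $N_0\ge N/2$. Choosing one $u$ for each of these $v$, we obtain a set $\mathcal G$ of $N_0$ words $u$, and an injection $\varphi$ defined on $\mathcal G$, with
$$
g(u)\,g(\varphi(u))\equiv c .\tag{7}
$$
Since $N_0\le\min(U,V)$ and $N_0^2\ge UVy^{-2\kappa_t-o(1)}$, we have
$$
|\mathcal G|\ge\alpha\max(U,V),\qquad\text{where }\ \alpha=y^{-3\kappa_t}.\tag{8}
$$

*Step 2: varying one prime.* Write $u=(p,w)$, where $p$ is the entry in the first position, which has volume $P$, say. There are at most $U/P$ choices for $w$, which may be the empty word. By (8) and the Cauchy–Schwarz inequality, there are at least $\alpha^2UP$ triples $(p,p_0,w)$ with both $(p,w)$ and $(p_0,w)$ in $\mathcal G$. We may therefore fix $p_0$, and a set $J$ of positions of the chosen color, so that
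$$
\mathcal G'=\{(p,w)\in\mathcal G:\ (p_0,w)\in\mathcal G,\ \ \varphi(p,w)\text{ and }\varphi(p_0,w)\text{ differ exactly on }J\}
$$
has at least $2^{-s}\alpha^2U$ elements.

We claim that, on $\mathcal G'$, the restriction of $\varphi(p,w)$ to $J$ depends only on $p$. Put $v=\varphi(p,w)$, $v'=\varphi(p_0,w)$, and $\theta=\prod_{j\in J}(v_j/v_j')^{\varepsilon_j}$. If $b$ is the exponent belonging to the chosen color, then (7) shows that the class of $\theta^b$ depends only on $p$. The numerator and denominator of $\theta$ are at most $V$, and $V^2<\sqrt q$. So by (U) the rational number $\theta$ itself depends only on $p$. Finally, $v_j$ is the unique prime of $\mathcal P_j$ which occurs in $\theta$ with exponent $\varepsilon_j$. This proves the claim, and we denote the restriction by $\sigma(p)$.

Let $Q$ be the volume of $J$. By the claim, $\varphi(\mathcal G')$ has at most $PV/Q$ elements. Since $\varphi$ is injective, and $U\ge\alpha V$ by (8), we deduce that
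$$
P\ge2^{-s}\alpha^3Q .
$$
Next fix $w$ so that $\mathcal S=\{p:(p,w)\in\mathcal G'\}$ has at least $2^{-s}\alpha^2P$ elements. Then
$$
|\mathcal S|\ge4^{-s}\alpha^5\max(P,Q)\ge y^{-16\kappa_t}\max(P,Q)>y^{-\kappa}\max(P,Q).\tag{9}
$$
For $p\in\mathcal S$, the word $\varphi(p,w)$ agrees off $J$ with the fixed word $\varphi(p_0,w)$. Hence $\sigma$ is injective on $\mathcal S$, and for some class $c'$ we have
$$
g(p)\,g(\sigma(p))\equiv c'\qquad(p\in\mathcal S).\tag{10}
$$

*Step 3: the contradiction.* Since $|\mathcal S|>1$, the set $J$ is not empty. If $|J|=1$, then (9) and (10) contradict Lemma 1.

If $|J|\ge2$, split $J$ into two non-empty parts, of volumes $Q_1,Q_2\ge y$. Regard $\sigma(\mathcal S)$ as the edge set of a bipartite graph with at most $Q_1$ vertices on one side and at most $Q_2$ on the other. If such a graph has no $4$-cycle, then it has at most $Q_1+Q_1^{1/2}Q_2\le2Qy^{-1/2}$ edges (see [14]). So by (9) our graph has a $4$-cycle. Its edges give four distinct primes of $\mathcal S$ with
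$$
g(\sigma(p_1))\,g(\sigma(p_2))\equiv g(\sigma(p_3))\,g(\sigma(p_4)).
$$
By (10) we have $g(p_1)g(p_2)\equiv g(p_3)g(p_4)$, and this contradicts (U). ∎

We can now prove the Proposition. Given $(x_1,\dots,x_r)$, call $(i,p)$ *simple* if $p$ occurs in $x_i$ with exponent $\pm1$, and *multiple* if it occurs with an exponent of larger absolute value. The total weight of all possible multiple parts is at most
$$
\prod_{y<p\le q}\Big(1+2\sum_{e\ge2}p^{-e/2}\Big)^r=(\log q)^{O(1)}=y^{o(1)} .
$$

Consider first the tuples with at least one simple pair. Fix the multiple part, and absorb it into $c$. Fix also the number $s$ of simple pairs, their colors and signs, and dyadic ranges $(P_j/2,P_j]$ for their primes. There are $y^{o(1)}$ ways of doing this. The simple part is then a word of prescribed value in a box of volume $B\le2^sq^\eta\le q^{\kappa/2^r}$, and its weight is at most $2^{s/2}B^{-1/2}$. By Lemma 2 these tuples contribute at most $y^{-\kappa_r+o(1)}$.

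If there is no simple pair, single out one multiple pair $(i,p)$. Given $i$, the exponent of $p$, and the rest of the tuple, (U) leaves at most one choice for $p$, and its weight is at most $1/y$. These tuples contribute at most $y^{-1+o(1)}$. Since $\eta=\kappa_r/2$, the proof is complete. ∎

## 3. Proof of the Theorem

We start from Soundararajan's majorant for $\log|L(\frac12,\chi)|$. Put
$$
w_x(n)=n^{-1/\log x}\,\frac{\log(x/n)}{\log x}.
$$
By (4) and partial summation, if $\psi$ is non-principal and $w$ is monotone with values in $[0,1]$, then
$$
\sum_{u<p\le v}\frac{\psi(p)w(p)}p\ll\frac1{\log q}\qquad\text{for }\ (\log q)^6\le u<v\le q .\tag{11}
$$

**Lemma 3.** *Assume GRH. If $\chi\in X$ is not real and $q^{1/\mathcal L^2}\le x\le q$, then*
$$
\log|L(\tfrac12,\chi)|\le\operatorname{Re}\sum_{p\le x}\frac{\chi(p)w_x(p)}{\sqrt p}+\frac{\log q}{\log x}+O(\log\mathcal L).
$$

*Proof.* The Proposition of [18], in the general form given by Chandee (Theorem 2.1 of [5], with $\lambda=1$), bounds the left side by
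$$
\operatorname{Re}\sum_{p^j\le x}\frac{\chi(p^j)w_x(p^j)}{jp^{j/2}}+\frac{\log q}{\log x}+O(1).
$$
The terms with $j\ge3$ give $O(1)$. For $j=2$ we estimate trivially when $p\le(\log q)^6$, and otherwise use (11) with $\psi=\chi^2$. ∎

The Proposition takes the place of the orthogonality relations, through the next lemma. Let $Z_i(p)$ be independent random variables, uniformly distributed on the unit circle.

**Lemma 4.** *Assume the hypotheses of the Proposition. Let $F(\xi)$ be a product of $s\le\mathcal L^2$ sums of the form*
$$
\sum_{\substack{y<p\le P_j\\ p\notin\mathcal E}}\frac{\beta_j(p)\,\xi(p)^{\varepsilon_jb_{i(j)}}}{\sqrt p},\qquad|\beta_j(p)|\le2,\quad\varepsilon_j=\pm1,
$$
*where $P_1\cdots P_s\le q^\eta$. Let $F(Z)$ be the same product with $Z_i(p)$ in place of $\xi(p)^{b_i}$. Then for every reduced residue $c$,*
$$
\frac1{|X|}\sum_{\xi\in X}\xi(c)F(\xi)=\mathbf 1_{c\equiv1}\,\mathbb E F(Z)+O(y^{-\eta/2}).
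$$

*Proof.* Expand the product. To the term indexed by $(p_1,\dots,p_s)$ attach the rationals $x_i=\prod_{i(j)=i}p_j^{\varepsilon_j}$. The terms in which every $x_i$ equals $1$ give the main term. Any other term has mean zero unless $\prod x_i^{b_i}\equiv c^{-1}$.

A term belonging to a given tuple $(x_i)$ is an arrangement of the prime factors of the $x_i$ together with some cancelling pairs. A cancelling pair at $p$ has weight $1/p$, and $\sum_{y<p\le q}1/p\le\mathcal L$. So the terms belonging to $(x_i)$ have total size at most
$$
2^s\,s!\,(r\mathcal L)^s\prod_iH(x_i)^{-1/2}=y^{o(1)}\prod_iH(x_i)^{-1/2}.
$$
Now apply the Proposition. ∎

Our next task is to cut $\mathcal F$ into pieces to which Lemma 4 applies. Let $\mathcal H$ be the subgroup of which $\mathcal F$ is a coset, and identify $X$ with $\mathbb Z/(q-1)\mathbb Z$ by choosing a generator. For a prime $\ell$, let $\ell^e$ be its least power exceeding $r$. If $\ell^e\mid q-1$, then each coordinate of a random element of the $\ell$-part of $\mathcal H$ is divisible by $\ell^e$ with probability $\ell^{-e}<1/r$. So some element has no such coordinate. Adding these elements, we find integers $a_i$ with $(a_i,q-1)\le r!$ such that $(\xi^{a_1},\dots,\xi^{a_r})\in\mathcal H$ for every $\xi\in X$.

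Consider the orders modulo $q-1$ of the $r(r-1)$ numbers $a_i\pm a_j$ with $i<j$. By the pigeonhole principle there is $Y=\exp(\mathcal L^{4n+4})$, with $0\le n\le r^2$, such that none of these orders lies in $(Y,Y^{\mathcal L^4}]$. Let $D\le Y^{r^2}$ be the product of those orders which are at most $Y$, and put
$$
b_i=Da_i,\qquad y_0=Y^{\mathcal L},\qquad y_1=Y^{\mathcal L^3},\qquad z=q^{1/\mathcal L^2}.
$$
Then $(b_i,q-1)\le y_0^\eta$, and each $b_i\pm b_j$ with $i\neq j$ either vanishes modulo $q-1$ or has order at least $y_1$.

Conjugating some coordinates of $\mathcal F$ changes nothing in our statements. We may therefore assume that $b_i\equiv\pm b_j\pmod{q-1}$ happens only when $b_i=b_j$. The distinct numbers among the $b_i$ then satisfy the hypotheses of the Proposition, both for $y=y_0$ and for $y=y_1$. (Our value of $\eta$ also serves for fewer than $r$ exponents.) In the random model we accordingly take $Z_i=Z_j$ when $b_i=b_j$.

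An average over $\mathcal F$ is the same as an average over $(\psi_i)\in\mathcal F$ and $\xi\in X$, with
$$
\chi_i=\psi_i\,\xi^{b_i}.
$$
Call $(\psi_i)$ *admissible* if $\psi_i\ne\psi_j$ whenever $i\ne j$ and $b_i=b_j$. If $(\psi_i)$ is not admissible, then $(\chi_i)$ is degenerate for every $\xi$.

Let $A$ be a large constant depending on $r$ and $K$. Put $R_0=\lceil A\log\mathcal L\rceil$ and $R_1=\lceil rK^2\mathcal L\rceil$. For an integer $R\in[R_0,R_1]$ let $x=q^{5/R}$. Define $S_0(\chi,R)$, $S_1(\chi,R)$ and $S_2(\chi,R)$ to be the sums of $\chi(p)w_x(p)/\sqrt p$ over the following primes:
$$
S_0:\ \ p\in(y_1,z]\setminus\mathcal E;\qquad S_1:\ \ p\le y_0;\qquad S_2:\ \ p\in\big((y_0,y_1]\cup(z,x]\big)\setminus\mathcal E .
$$
The sum of $1/p$ is at most $\mathcal L$ over the first range, and is $O(\log\mathcal L)$ over the other two. By (3), the primes of $\mathcal E$ above $y_0$ contribute $o(1)$ to the sum in Lemma 3.

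Call a tuple *$R$-good* if $|S_1(\chi_i,R)|$ and $|S_2(\chi_i,R)|$ are at most $R/5$ for every $i$. By Lemma 3, a non-degenerate $R$-good tuple satisfies
$$
\log|L(\tfrac12,\chi_i)|\le\operatorname{Re}S_0(\chi_i,R)+R\qquad(1\le i\le r).\tag{12}
$$
As in Harper's work [8], we must know that the subsidiary sums remain small even when the main sums are large. The following lemma provides this.

**Lemma 5.** *Let $R,R'\in[R_0,R_1]$, and let $S$ be one of the sums $S_1(\chi_j,R')$ and $S_2(\chi_j,R')$. For integers $0\le m_i\le K^2\mathcal L$ and $0\le m\le\eta R'/20$ we have*
$$
\frac1{|\mathcal F|}\sideset{}{^*}\sum\ |S|^{2m}\prod_i|S_0(\chi_i,R)|^{2m_i}\ll\mathcal L^r\,(C_1m\log\mathcal L)^m\prod_i\Big(\frac{m_i\mathcal L}e\Big)^{m_i},
$$
*where $C_1$ depends only on $r$, and $0^0=1$.*

*Proof.* Fix an admissible $(\psi_i)$, and let
$$
T_i=\sum_{p\in(y_1,z]\setminus\mathcal E}\frac{\psi_i(p)w_x(p)Z_i(p)}{\sqrt p}
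$$
be the random counterpart of $S_0(\chi_i,R)$. If $Z$ is uniformly distributed on the unit circle, then
$$
\mathbb E\exp(2\operatorname{Re}uZ)=\sum_{n\ge0}\frac{|u|^{2n}}{n!^2}\le e^{|u|^2}.\tag{13}
$$
Hence, for complex numbers $t_i$ with $|t_i|\le K$,
$$
\mathbb E\exp\Big(2\operatorname{Re}\sum_it_iT_i\Big)\le\exp\Big(\sum_{\substack{i,j\\ b_i=b_j}}t_i\overline{t_j}\sum_{p\in(y_1,z]\setminus\mathcal E}\frac{\psi_i\overline{\psi_j}(p)\,w_x(p)^2}p\Big)\ll\exp\Big(\mathcal L\sum_i|t_i|^2\Big).\tag{14}
$$
Here the terms with $i\ne j$ are $o(1)$, by admissibility, (11) and (3). Take $|t_i|^2=m_i/\mathcal L$, average over the arguments of the $t_i$, and keep only the term $n=m_i$ in each of the resulting series (13). By Stirling's formula we obtain
$$
\mathbb E\prod_i|T_i|^{2m_i}\ll\mathcal L^r\prod_i\Big(\frac{m_i\mathcal L}e\Big)^{m_i}.\tag{15}
$$

By positivity we may include all $\xi\in X$ in the average. Suppose first that $S=S_2(\chi_j,R')$. The summand is a product of $O(\mathcal L)$ sums, whose lengths have product at most $q^{10m/R'}z^{O(\mathcal L)}\le q^\eta$. Lemma 4, with $y=y_0$, replaces its average over $\xi$ by the expectation in the model, with an error $O(1)$. In the model $S$ is independent of the $T_i$, because it involves different primes. Its $2m$-th absolute moment is at most $m!\,(\sum1/p)^m\le(C_1m\log\mathcal L)^m$. Together with (15), this gives the bound.

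Now suppose that $S=S_1(\chi_j,R')$. Expand $|S|^{2m}=\sum_c\gamma_c\,\xi(c)$, where $c$ runs over the reduced residues and $\sum_c|\gamma_c|\le y_0^{2m}$. Apply Lemma 4, with $y=y_1$, to each $c$. The average over $\xi$ is
$$
\gamma_1\,\mathbb E\prod_i|T_i|^{2m_i}+O\big(y_0^{2m}y_1^{-\eta/2}\big).
$$
The error is $O(1)$, since $m\ll\mathcal L$ and $y_1=y_0^{\mathcal L^2}$. The coefficient $\gamma_1$ is the average of $|S|^{2m}$ over $\xi$, so it is non-negative. Its average over all $(\psi_i)\in\mathcal F$ is the mean of $|S_1(\chi,R')|^{2m}$ over $\chi\in X$. As $y_0^m<q$, ordinary orthogonality bounds this mean by $m!\,(\sum_{p\le y_0}1/p)^m\le(C_1m\log\mathcal L)^m$. We conclude by (15) again. ∎

We can now prove the Theorem. Put $W=\exp(-\sum V_i^2/\mathcal L)$. For a given $R$ let
$$
U_i=\max(V_i-R,0),\qquad m_i=\lfloor U_i^2/\mathcal L\rfloor .
$$
By (12), an $R$-good tuple counted in the Theorem has $|S_0(\chi_i,R)|\ge U_i$ for every $i$. Since $U_i^2\ge V_i^2-2K\mathcal LR$, we have
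$$
\prod_{m_i\ge1}\Big(\frac{m_i\mathcal L}{eU_i^2}\Big)^{m_i}\le\prod_ie^{-m_i}\ll e^{2rKR}\,W .\tag{16}
$$
Further, if $m=\lfloor\eta R'/20\rfloor$ and $A$ is large enough, then
$$
\Big(\frac{C_1m\log\mathcal L}{(R'/5)^2}\Big)^m\le\Big(\frac{2C_1}A\Big)^m\le e^{-(2rK+1)R'} .\tag{17}
$$

Every tuple counted in the Theorem belongs to at least one of the following three classes.

- *It is $R_0$-good.* By Lemma 5 with $R=R_0$ and $m=0$, and (16), these tuples form a proportion $\ll\mathcal L^re^{2rKR_0}W\ll\mathcal L^{r+2rKA}W$ of $\mathcal F$.

- *It is $R$-good but not $(R-1)$-good, for some $R_0<R\le R_1$.* Then one of the $2r$ sums $S$ with $R'=R-1$ exceeds $R'/5$ in size. By Lemma 5, (16) and (17), the proportion is $\ll\mathcal L^re^{-R}W$. The sum over $R$ is $\ll\mathcal L^rW$.

- *It is not $R_1$-good.* By Lemma 5 with $R'=R_1$ and every $m_i=0$, and (17), the proportion is $\ll\mathcal L^re^{-R_1}\le\mathcal L^rW$.

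Adding the three estimates proves the Theorem. ∎

*Proof of Corollary B.* Take $R=\lfloor\mathcal L^{1/4}\rfloor$. The sums $S_1(\chi,R)$ and $S_2(\chi,R)$ have mean square $O(\log\mathcal L)$ over $X$, and each $\chi_i$ is uniformly distributed on $X$. So (12) holds on a proportion $1-o(1)$ of $\mathcal F$. By hypothesis, a proportion $1-o(1)$ of the $(\psi_i)$ are admissible.

Now $\sum_{y_1<p\le z}w_x(p)^2/p=\mathcal L+O(\log\mathcal L)$, and the series in (13) is $\exp(|u|^2+O(|u|^4))$. The calculation in (14) therefore gives, for fixed real $t_i$ and uniformly in admissible $(\psi_i)$,
$$
\mathbb E\exp\Big(\frac2{\sqrt{\mathcal L}}\sum_it_i\operatorname{Re}T_i\Big)=\exp\Big(\sum_it_i^2+o(1)\Big).
$$
Thus the joint moments of the variables $\operatorname{Re}T_i/\sqrt{\mathcal L/2}$ tend to those of independent standard Gaussians. By Lemma 4 the same is true over $\mathcal F$ of
$$
G_i=\operatorname{Re}S_0(\chi_i,R)\big/\sqrt{\mathcal L/2},
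$$
and so $(G_1,\dots,G_r)$ converges in law to a standard Gaussian vector.

Let $N_i=\log|L(\frac12,\chi_i)|/\sqrt{\mathcal L/2}$, allowing the value $-\infty$. By (12) we have $N_i\le G_i+o(1)$ outside a set of density $o(1)$, and this gives the first assertion. If the Keating–Snaith conjecture holds for $X$, then $N_i$ and $G_i$ have the same limiting law. The bounded quantity $\arctan G_i-\arctan N_i$ then has mean $o(1)$, and it is at least $-o(1)$ outside a set of density $o(1)$. It follows that $G_i-N_i\to0$ in probability, which gives the second assertion. ∎

## 4. Moments of twists of an elliptic curve

To prove Corollary C we note that the Proposition and Lemma 4 concern only the characters. It remains to check the properties of the $L$-function that were used in §3.

Let $\lambda(n)$ be the normalized coefficients of $L(s,E)$, and let $N_E$ be the conductor. The $\lambda(n)$ are real, so $|L(\frac12,E\otimes\chi)|$ is unchanged when $\chi$ is conjugated. For $p\nmid N_E$ write $\lambda(p)=\alpha_p+\overline{\alpha_p}$ with $|\alpha_p|=1$. Then
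$$
\alpha_p^2+\overline{\alpha_p}^{\,2}=\lambda(p^2)-1,\qquad\lambda(p)^2=\lambda(p^2)+1 .
$$
For large $q$ and non-principal $\psi\in X$, the function $L(s,\mathrm{Sym}^2E\otimes\psi)$ is entire. On GRH, (4) and (11) therefore hold with $\psi(p)\lambda(p^2)$ in place of $\psi(p)$, again by Theorem 5.15 of [10].

The twist $E\otimes\chi$ has conductor $N_Eq^2$. We apply Theorem 2.1 of [5], and treat the squares of primes by the first identity above. For non-real $\chi$, and $x$ as in Lemma 3, this gives
$$
\log|L(\tfrac12,E\otimes\chi)|\le\operatorname{Re}\sum_{p\le x}\frac{\lambda(p)\chi(p)w_x(p)}{\sqrt p}+\frac{2\log q}{\log x}+O(\log\mathcal L).
$$

Insert the factor $\lambda(p)$ into $S_0$, $S_1$ and $S_2$. Since $2\log q/\log x=2R/5$, the inequality (12) still holds when $A$ is large. Lemma 4 applies because $|\lambda(p)|\le2$. In (14), the terms with $i\neq j$ are $o(1)$ by the second identity above. For the terms with $i=j$ we use the Rankin–Selberg estimate
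$$
\sum_{p\le u}\frac{\lambda(p)^2}p=\log\log u+O(1),
$$
which shows that $\sum_{y_1<p\le z}\lambda(p)^2w_x(p)^2/p$ lies between $\mathcal L-O(\log\mathcal L)$ and $\mathcal L$. So Lemma 5 holds with a larger $C_1$, and the Theorem and Corollary B follow as before.

The deduction of Corollary A also used (1), but only to discard the values above $(\log q)^K$. Any bound of the form $(\log q)^{O_k(1)}$ for the moments over $X$ serves this purpose, once $K$ is taken large enough. Such a bound follows from the inequality displayed above and ordinary orthogonality, as in [18]. Indeed, let $\mathcal L\le V\le\log q$, take $x=q^{8/V}$, and take $m=\lfloor V/10\rfloor$. The inequality remains valid for this $x$, and the $2m$-th moment of the sum over primes shows that $\log|L(\frac12,E\otimes\chi)|\ge V$ for at most $(O(\mathcal L/V))^{m}|X|$ non-real characters. Larger values of $V$ do not occur, by the convexity bound. Summing over $V$ gives the required estimate, and Corollary C is proved. ∎
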